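\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ul}{\underline}
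\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Topological invariance of $L^2$-invariants]
{Topological invariance of $L^2$-invariants on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oM$ be a compact smoothly stratified pseudo-manifold with a wedge metric, and let $M_\Gamma$ be a Galois covering of its regular part, possibly with infinite ramification along the singular strata. With no further hypothesis, we prove Weyl's law for the minimal and maximal de Rham complexes of $M_\Gamma$, so that their $L^2$-Betti numbers and Novikov-Shubin invariants are always defined. These invariants are preserved by a class of homotopy equivalences containing all continuous stratified codimension-preserving ones and all homeomorphisms. For unramified coverings they are computed by $\ell^2$ intersection chains. This settles two problems of Bei, Piazza and Vertman.
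\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Historical overview}

The $L^2$-Betti numbers of a Galois covering of a closed manifold go back to Atiyah \cite{At}, and the finer invariants that record the spectrum near zero to Novikov and Shubin \cite{NS}. Both are homotopy invariants, by Dodziuk \cite{Do} and Gromov and Shubin \cite{GS}. Both can be computed from a triangulation, by work of Dodziuk, Efremov and Shubin, see \cite{Do,Sh}.

On a compact pseudo-manifold with a wedge metric, $L^2$-cohomology is intersection cohomology, by Cheeger \cite{Ch}; see \cite{Be} for the minimal and maximal complexes in general. \'Alvarez L\'opez and Calaza \cite{AC} proved a weak Weyl law with an unspecified exponent for these complexes. Under a Witt condition the heat kernel was constructed in \cite{AG}.

Galois coverings of such spaces were studied by Bei, Piazza and Vertman \cite{BPV}, under the following hypothesis on the absolute and relative Hodge-de Rham operators $D$ of the base:
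\begin{equation}\label{hyp}
\phi\,(i+D)^{-1}\chi\ \text{ is Hilbert-Schmidt for cutoffs $\phi,\chi$ with disjoint supports.}
\end{equation}
They verified \eqref{hyp} for isolated singularities and for Witt spaces with adapted metrics. Assuming it, they showed that the $L^2$-invariants exist and that, on oriented spaces, they are stable under smooth stratified codimension-preserving homotopy equivalences. They left two problems open: to prove \eqref{hyp} in general, and to compute the invariants of Witt spaces from intersection chains.

\medskip
\emph{We solve both problems on every compact smoothly stratified pseudo-manifold, and we prove stability with no assumption of smoothness, orientability or preservation of strata, allowing the covering to ramify.}

\subsection{Statement of the main results}

Let $\oM$ be a compact smoothly stratified pseudo-manifold of dimension $n$, with a wedge metric $g$ on its regular part $M$. Let $p:M_\Gamma\to M$ be a Galois covering, not necessarily connected, with countable group $\Gamma$. We call it \emph{unramified} if it extends to a covering $\oM_\Gamma\to\oM$. This is the case considered in \cite{BPV}.

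Throughout, $\bullet$ stands for a fixed choice of $\min$ or $\max$, and $\dom_\bullet(M_\Gamma)$ is the corresponding $L^2$ de Rham complex. Let $\nu^k(\lambda)$ be the $\Gamma$-dimension of the spectral subspace of its Laplacian on $k$-forms for the interval $[0,\lambda^2]$.

\begin{thm}\label{main1}
The number $\nu^k(\lambda)$ is finite for every $\lambda$, and
\[
\lim_{\lambda\to\infty}\lambda^{-n}\nu^k(\lambda)=\binom nk\frac{\omega_n\vol(M,g)}{(2\pi)^n},
\]
where $\omega_n$ is the volume of the unit ball in $\R^n$. In particular the heat operators are of $\Gamma$-trace class, the $L^2$-Betti numbers $b^k_{(2),\bullet}(M_\Gamma)$ are finite, and the Novikov-Shubin invariants $\alpha_{k,\bullet}(M_\Gamma)$ are defined. Moreover \eqref{hyp} always holds.
\end{thm}

For the second result let $\oN$, $N_\Gamma$ be another such space and covering, with the same group. Write $\oN^{\ge c}$ for the union of the strata of codimension at least $c$. Following the terminology of Goresky and MacPherson \cite{GM3}, we call a continuous map $f:\oM\to\oN$ \emph{placid} if
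\begin{equation}\label{placid}
\dim f^{-1}\bigl(\oN^{\ge c}\bigr)\le\dim\oM-c\qquad\text{for all }c\ge2.
\end{equation}
Here $\dim$ is topological dimension, and a negative bound means that the set is empty. We say that $f$ \emph{lifts} if $M_\Gamma\cong f^*N_\Gamma$ as $\Gamma$-coverings of $M\cap f^{-1}(N)$. A \emph{placid homotopy} is a homotopy $h:\oM\times[0,1]\to\oN$ through placid maps which lifts in the same sense over $(M\times[0,1])\cap h^{-1}(N)$.

\begin{defn}
A placid map $f:\oM\to\oN$ which lifts is a \emph{placid homotopy equivalence} if there is a placid map $f':\oN\to\oM$ which lifts, such that $f'f$ and $ff'$ are joined to the identity maps by placid homotopies.
\end{defn}

\begin{thm}\label{main2}
If there is a placid homotopy equivalence $\oM\to\oN$, then $\dom_\bullet(M_\Gamma)$ and $\dom_\bullet(N_\Gamma)$ are homotopy equivalent Hilbert complexes. In particular, for all $k$,
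\[
b^k_{(2),\bullet}(M_\Gamma)=b^k_{(2),\bullet}(N_\Gamma),\qquad
\alpha_{k,\bullet}(M_\Gamma)=\alpha_{k,\bullet}(N_\Gamma).
\]
\end{thm}

\begin{cor}\label{cor2}
The conclusion holds whenever $f:\oM\to\oN$ lifts and is either
\begin{enumerate}
\item a continuous stratified codimension-preserving homotopy equivalence, or
\item a homeomorphism, not necessarily respecting the strata.
\end{enumerate}
In both cases the invariants of the universal coverings of connected $\oM$ and $\oN$ agree.
\end{cor}

Case (1) contains \cite[Theorem 1.2]{BPV}. Indeed, the condition on fundamental groups imposed there says that $f$ lifts after the $\Gamma$-action is twisted by an automorphism, and such a twist does not change $\Gamma$-dimensions.

The third result is a de Rham theorem. The space $\oM$ can be triangulated \cite{Go}. Given a triangulation $K$ and its lift $K_\Gamma$ to an unramified covering, let $I_{\bar q}C^*_{(2)}(K_\Gamma)$ be the adjoint of the complex of square-summable simplicial intersection chains of perversity $\bar q$, recalled in \S\ref{sec-comb}. The middle perversities are $\bar m(c)=\lfloor (c-2)/2\rfloor$ and $\bar n(c)=\lfloor (c-1)/2\rfloor$.

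\begin{thm}\label{main3}
For every unramified covering and every triangulation $K$ of $\oM$ there are homotopy equivalences of Hilbert complexes
\[
\dom_{\max}(M_\Gamma)\simeq I_{\bar m}C^*_{(2)}(K_\Gamma),\qquad
\dom_{\min}(M_\Gamma)\simeq I_{\bar n}C^*_{(2)}(K_\Gamma).
\]
Hence the analytic and combinatorial $L^2$-Betti numbers and Novikov-Shubin invariants coincide.
\end{thm}

\begin{cor}\label{cor3}
If the covering is unramified and $\Gamma_1\supset\Gamma_2\supset\cdots$ are normal subgroups of finite index in $\Gamma$ with trivial intersection, then
\[
b^k_{(2),\max}(M_\Gamma)=\lim_{i\to\infty}\frac{\dim I^{\bar m}H_k(\oM_\Gamma/\Gamma_i;\C)}{[\Gamma:\Gamma_i]}.
\]
The same holds with $\min$ and $\bar n$ in place of $\max$ and $\bar m$.
\end{cor}

\begin{remark}
Ramified coverings also have a finite combinatorial model (Proposition \ref{ramified}), but in general they have none over $\C\Gamma$ (Example \ref{sphere}). Theorem \ref{main2} is false for arbitrary homotopy equivalences (Example \ref{susp}).
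\end{remark}

The proofs combine Cheeger's radial homotopy operators \cite{Ch}, the extended cohomology of Farber \cite{Fa} and L\"uck \cite{Lu2}, and the sheaf axioms of Goresky and MacPherson \cite{GM2}. Extended $L^2$-cohomology of constructible sheaves, including an $L^2$ intersection cohomology, was developed by Eyssidieux \cite{Ey}. Truncations which keep part of the torsion were studied over principal ideal domains by Friedman \cite{Fr1,Fr2}, and a sheaf-theoretic pullback for stratified placid maps appears in \cite{Ki}. The new local phenomenon is that a cone of even dimension keeps, in the middle degree, a ``square root'' of the torsion of its link (Proposition \ref{cone}).

\subsection{Background and notation}

\begin{enumerate}
\item \textbf{Stratified spaces and wedge metrics.} We refer to \cite{ALMP}. The regular part is dense and there are no strata of codimension one. We use only the following property of $g$. Each point of a stratum of codimension $c\ge2$ lies in a \emph{chart}, the product of an open subset of $\R^{n-c}$ with a cone over a compact pseudo-manifold $\overline L$ of dimension $c-1$. In the chart, $g$ is quasi-isometric to $dy^2+dr^2+r^2g_L$, with $g_L$ a wedge metric. A \emph{box of size $\varepsilon$} is a set $\{|y_i-y_i^0|<\varepsilon,\ r<\varepsilon\}$ which is relatively compact in a chart.

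\item \textbf{Cutoffs.} A \emph{cutoff} is a continuous real function on $\oM$ which is smooth on $M$ with bounded differential. Cutoffs provide partitions of unity, and they preserve the domains of $d_\bullet$ and $d_\bullet^*$.

\item \textbf{Hilbert complexes.} See \cite{BL,Lu3}. A \emph{Hilbert module} is a unitary representation of $\Gamma$ that embeds in $\mathbb H=\ell^2(\mathbb N)\otimes\ell^2\Gamma$. All operators are equivariant. A \emph{Hilbert complex} $E$ is a finite complex of Hilbert modules with closed densely defined differentials. Its domain, with the graph norm, is $\dom(E)$. Chain maps and homotopies are bounded and preserve domains. We write $\nu_E(\lambda)$ for the $\Gamma$-dimension of the spectral subspace of the Laplacian $\Delta_E$ for $[0,\lambda^2]$, summed over all degrees.

\item \textbf{The invariants.} Let $F_k(\lambda)$ be the $\Gamma$-dimension of the spectral subspace for $[0,\lambda^2]$ of $d_k^*d_k$ on $(\im d_{k-1})^\perp$. If it is finite for small $\lambda>0$, one sets
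\[
b^k_{(2)}=F_k(0),\qquad \alpha_{k+1}=\liminf_{\lambda\to0^+}\frac{\log(F_k(\lambda)-F_k(0))}{\log\lambda},
\]
with $\alpha_{k+1}=\infty^+$ if $F_k$ is constant near $0$. Homotopy equivalent complexes satisfy $F_k(\lambda/C)\le F'_k(\lambda)\le F_k(C\lambda)$ for some $C$ and all small $\lambda\ge 0$, so they have the same invariants \cite[Proposition 4.1]{GS}.

\item \textbf{Sheaves and dimension.} We work in bounded below derived categories of sheaves \cite{KS}, and $\cH^q$ denotes a cohomology sheaf. For dimension theory see \cite{HW}. If $Z$ is locally compact, separable and metrizable, then $H^q_c(Z;\C)=0$ for $q>\dim Z$.
\end{enumerate}

\section{Reformulating the problem using modules over a ring}

Let $R$ be the ring of bounded equivariant operators on $\mathbb H$. For a Hilbert module $A$ let $\ul A$ be the right $R$-module of bounded equivariant operators $\mathbb H\to A$. If $A=e\mathbb H$ for a projection $e$, then $\ul A=eR$. So $\ul A$ is projective, and $R$-linear maps $\ul A\to\ul B$ are the same as bounded operators $A\to B$.

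\begin{lem}\label{reform}
Let $E$ and $E'$ be Hilbert complexes.
\begin{enumerate}
\item If $\ul{\dom(E)}$ and $\ul{\dom(E')}$ are isomorphic in the derived category of $R$, then $E$ and $E'$ are homotopy equivalent.
\item A bounded chain map $\dom(E)\to\dom(E')$ which is bijective on the ordinary cohomology $\ker d/\im d$ is a homotopy equivalence for the graph norms.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both are bounded complexes of projective modules, so they are homotopy equivalent over $R$. This gives a homotopy equivalence which is bounded for the graph norms. Let $P$ be the spectral projection of $\Delta_E$ for $[0,1]$, and put $Q=d^*\Delta_E^{-1}(1-P)$. Both operators are bounded from $E$ to $\dom(E)$, and $1-P=dQ+Qd$. Thus $E$ is homotopy equivalent to $PE$ for either norm. The same holds for $E'$, and on $PE$ and $P'E'$ the two norms are equivalent.

(2) The mapping cone is exact, so its differentials have closed range. Inverting them on the orthogonal complements of their kernels gives a bounded contraction.
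\end{proof}

The finitely presented $R$-modules are the modules $G=\coker(\ul A\to\ul B)$ defined by bounded operators $a:A\to B$. An example is the \emph{extended cohomology} $\bH^j(E)=H^j(\ul{\dom(E)})$. Put $S=(aa^*)^{1/2}$ and $B_0=\overline{\im a}$. By polar decomposition $a\ul A=S\ul B$. We define submodules $t_{1/2}G\subset tG\subset G$ by
\[
tG=\ul{B_0}\,/\,S\ul B,\qquad t_{1/2}G=S^{1/2}\ul B\,/\,S\ul B .
\]
We call $G$ \emph{torsion} if it is finitely presented and $tG=G$. An arbitrary $R$-module is \emph{torsion-free} if it receives no nonzero map from a torsion module.

\begin{lem}\label{torsion}
\begin{enumerate}
\item A homomorphism $G\to G'$ of finitely presented modules maps $tG$ to $tG'$ and $t_{1/2}G$ to $t_{1/2}G'$. In particular these submodules do not depend on the presentation.
\item The modules $tG$ and $t_{1/2}G$ are torsion, and $t_{1/2}(tG)=t_{1/2}G$.
\item The modules $\ul A$ and $G/tG$ are torsion-free. Torsion-free modules are closed under submodules, products, extensions and filtered colimits.
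\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift the homomorphism to $b:B\to B'$ with $ba=a'b_1$ for a bounded $b_1$. Then $bB_0\subset B'_0$. After scaling we may assume $\|b\|,\|b_1\|\le1$, and then
\[
(bSb^*)^2\le bS^2b^*=a'b_1b_1^*a'^*\le S'^2 .
\]
The square root is operator monotone, so $bSb^*\le S'$. This inequality shows that $S'^{1/2}v\mapsto S^{1/2}b^*v$ defines a contraction on $B_0'$, as in Douglas's lemma \cite{Dg}. Extending by zero and taking adjoints gives $bS^{1/2}=S'^{1/2}b_2$ with $b_2$ bounded and equivariant.

(2) The two modules are presented by $S$ and by $S^{1/2}$ acting on $B_0$, where both operators are injective with dense range.

(3) A bounded operator vanishing on a dense subspace is zero, and $G/tG=\ul{B_0^\perp}$. For the last claim, $\Hom_R(G,-)$ is left exact and commutes with products and filtered colimits.
\end{proof}

For $c\ge2$ and $m=\lfloor c/2\rfloor$ we define subfunctors of the identity by
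\begin{equation}\label{theta}
\Theta_c^jG=\begin{cases}G,&j<m,\\0,&j>m,\end{cases}
\qquad
\Theta_c^mG=\begin{cases}
t_{1/2}G,&c\text{ even},\\
G,&c\text{ odd},\ \bullet=\max,\\
tG,&c\text{ odd},\ \bullet=\min.
\end{cases}
\end{equation}

\section{Existence of the invariants and Weyl's law}

\subsection{The model complex near a stratum}

Let $E$ be a Hilbert complex and $V\subset\R^l$ a product of open intervals. Let $\Omega(V;E)$ be the space of $\omega\in L^2_{\rm loc}(V;\Lambda^*\R^l\otimes E)$ whose total differential $d\omega$ is again in $L^2_{\rm loc}$. The differential is taken weakly, against $\varphi\otimes v$ with $\varphi\in\Omega_c^*(V)$ and $v$ in the domain of $d_E^*$. The topology is given by the local $L^2$-norms of $\omega$ and $d\omega$.

\begin{lem}\label{poincare}
Finite sums of forms $\varphi\otimes v$, with $\varphi$ smooth and $v\in\dom(E)$, are dense in $\Omega(V;E)$. Chain maps and homotopies of $E$ induce chain maps and homotopies of $\Omega(V;E)$. The inclusion of the constant forms $\dom(E)\to\Omega(V;E)$ is a continuous homotopy equivalence.
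\end{lem}

\begin{proof}
The spectral projections of $\Delta_E$ commute with the weak differential and converge strongly to the identity. So for the first claim we may assume $d_E$ bounded, and then we mollify in $V$. The second claim follows by density.

For the third, let $u$ be a coordinate, write $\omega=\alpha+du\wedge\beta$, and choose a test function $\psi$ of integral one. The operator $\omega\mapsto\int\psi(u_0)\int_{u_0}^u\beta\,du_0$ is a continuous homotopy between the identity and $\omega\mapsto\int\psi\alpha\,du$, as one checks on the dense subspace. Repeat this for each coordinate.
\end{proof}

Now fix $c\ge2$ and let $V=(-\varepsilon,\varepsilon)^s\times(0,\varepsilon)$, with coordinates $(y,r)$. If $\omega_j$ is the component of $\omega$ with values in $\Lambda^*\R^{s+1}\otimes E^j$, put
\[
\|\omega\|^2=\sum_j\int_V|\omega_j|^2\,r^{a_j}\,dy\,dr,\qquad a_j=c-1-2j .
\]
Let $\cC_{\max}(E)$ be the Hilbert complex whose domain consists of the $\omega\in\Omega(V;E)$ with $\|\omega\|+\|d\omega\|<\infty$. Let $\cC_{\min}(E)$ be the graph closure of those that vanish near $r=0$. We use the same symbols for the domains.

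A box $W$ has regular part $V\times L$, with $s=n-c$. Over it the covering is $V\times L_\Gamma$, for a Galois covering $L_\Gamma$ of $L$. For $E=\dom_\bullet(L_\Gamma)$ the above norm is the $L^2$-norm of the model metric.

\begin{lem}\label{local}
Let $E=\dom_\bullet(L_\Gamma)$.
\begin{enumerate}
\item A form $\omega$ on $V\times L_\Gamma$ lies in $\Omega(V;E)$ if and only if $\varphi\omega\in\dom_\bullet(M_\Gamma)$ for all $\varphi\in C_c^\infty(V)$.
\item Restriction maps $\dom_\bullet(M_\Gamma)$ to $\cC_\bullet(E)$. Multiplication by a cutoff with compact support in $W$ maps $\cC_\bullet(E)$ to $\dom_\bullet(M_\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\max$, a distributional identity can be tested on products of test forms, and $\Omega_c^*(L_\Gamma)$ is a core for $d_E^*$. This gives both claims.

For $\min$, test forms on $M_\Gamma$ restrict to elements of $\cC_{\max}(E)$ vanishing near $r=0$. Passing to the closure gives the ``if'' part of (1) and the first part of (2). The ``only if'' part follows from the density in Lemma \ref{poincare}, since $\Omega_c^*(L_\Gamma)$ is a core for $d_E$. It gives the second part of (2) for forms vanishing near $r=0$, and hence for their limits.
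\end{proof}

Two reductions will be used repeatedly. First, a dilation reduces to $\varepsilon=1$, and it turns the counting function $\nu(\lambda)$ into $\nu(\varepsilon\lambda)$.

Second, let $A_\mu$ be the eigenspace with eigenvalue $\mu^2$ of the Laplacian of the maximal de Rham complex of the cube $(-1,1)^s$. It is spanned by forms whose coefficients are products of sines and cosines. Its elements lie in the domain of $d_{\max}^*$, for which test forms are a core, so they may be used as test forms in $y$. Hence the projection onto $A_\mu$ commutes with $d$. It also preserves vanishing near $r=0$. Writing $\cC^0_\bullet(E)$ for the complex with $s=0$ and $\varepsilon=1$, we obtain
\begin{equation}\label{fourier}
\cC_\bullet(E)=\bigoplus_\mu A_\mu\otimes\cC^0_\bullet(E),\qquad \Delta=\bigoplus_\mu\bigl(\mu^2+\Delta_{\cC^0_\bullet(E)}\bigr).
\end{equation}
The summand $\mu=0$ is $\cC_\bullet^0(E)$, and its complement is contractible.

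We write elements of $\cC^0_{\max}(E)$ as $\omega=\alpha+dr\wedge\beta$, so that $d\omega=d_E\alpha+dr\wedge(\alpha'-d_E\beta)$. If $d_E$ is bounded, then $\alpha$ is locally absolutely continuous on $(0,1]$, and for closed $\omega$ we have
\begin{equation}\label{primitive}
\alpha'=d_E\beta,\qquad d\int_{r_0}^r\beta=\omega-\alpha(r_0).
\end{equation}
By Cauchy-Schwarz and Fubini, in $L^2((0,\delta),r^a\,dr)$ we have
\begin{equation}\label{hardy}
\Bigl\|\int_\delta^r\beta\Bigr\|\le\delta\|\beta\|\quad(a\ge0),\qquad
\Bigl\|\int_0^r\beta\Bigr\|\le\delta\|\beta\|\quad(a\le0).
\end{equation}

\begin{lem}\label{mindom}
Let $\Pi$ be the projection onto the harmonic elements of $E$ of degree $(c-1)/2$, with $\Pi=0$ for even $c$. Then
\[
\cC^0_{\min}(E)=\{\omega\in\cC^0_{\max}(E):(\Pi\alpha)(0)=0\}.
\]
\end{lem}

\begin{proof}
The spectral projections of $\Delta_E$ act on both complexes. Those for $\{0\}\cup(\delta,\infty)$ converge strongly to the identity in the graph norm as $\delta\to0$. So it suffices to treat the cases $\Delta_E\ge\delta>0$ and $d_E=0$.

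In the first case $Q=d_E^*\Delta_E^{-1}$ is a bounded contraction. It lowers the degree by one, so $\|r^{-1}Q\omega\|<\infty$. Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Then $\chi(r/u)Q\omega\to Q\omega$ in the graph norm as $u\to0$. Thus $Q\omega$ and $Qd\omega$ lie in the minimal domain, and so does $\omega=dQ\omega+Qd\omega$.

In the second case the complex is a sum of the operators $\partial_r$ on $L^2(r^{a_j}dr;E^j)$, and only $\alpha$ is constrained. Suppose $a_j\le0$. Then $\alpha'$ is integrable and $\alpha(0)$ is continuous in the graph norm. It vanishes automatically if $a_j\le-1$. If $\alpha(0)=0$, then $\int_0^r1_{(u,1)}\alpha'\to\alpha$ by \eqref{hardy}. Suppose $a_j\ge1$. Then $\alpha(1)+\int_1^r1_{(u,1)}\alpha'\to\alpha$, so we may assume that $\alpha$ is constant near $0$. Now multiply by logarithmic cutoff functions $\chi_u$ with $\int|\chi_u'|^2r\,dr\to0$.
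\end{proof}

\subsection{A counting estimate}

\begin{lem}\label{count}
Let $E$ be a Hilbert complex and $\Lambda:\ker d\to A$ a bounded operator to a Hilbert module. Suppose that each $\omega\in\ker\Lambda$ equals $d\eta$ for some $\eta$ with $\|\eta\|\le\|\omega\|/(2\lambda)$. Then $\nu_E(\lambda)\le2\dim_\Gamma A$.
\end{lem}

\begin{proof}
Let $P$ be the spectral projection for $[0,\lambda^2]$. If $\omega\in\ker\Lambda\cap\im P$, then $\|\omega\|^2=\langle\eta,d^*\omega\rangle\le\|\omega\|^2/2$. So $\Lambda$ is injective on $\ker d\cap\im P$. Moreover $d$ maps the orthogonal complement of this space in $\im P$ injectively into $\ker d\cap\im P$.
\end{proof}

Suppose that $E'$ is obtained from $E$ by changing the norms by a factor at most $C$. Taking for $\Lambda$ a spectral projection of $E'$, we get
\begin{equation}\label{qi}
\nu_E(\lambda)\le2\,\nu_{E'}(2C^2\lambda).
\end{equation}

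\begin{prop}\label{conecount}
Let $E$ be concentrated in degrees $0,\dots,c-1$. There is a constant $C$, depending only on $c$, such that $\nu_{\cC^0_\bullet(E)}(\lambda)\le C\lambda\,\nu_E(2\lambda)$ for $\lambda\ge1$.
\end{prop}

\begin{proof}
Split $E=E'\oplus E''$, where $E'$ is the spectral subspace for $[0,4\lambda^2]$. Since $r\le1$, the contraction $d_E^*\Delta_E^{-1}$ of $E''$ acts on $\cC^0_\bullet(E'')$ with norm at most $1/(2\lambda)$. We put $\Lambda=0$ on this summand.

On $E'$ the differential is bounded. Divide $(0,1)$ into consecutive intervals $J_1,\dots,J_\ell$ of length $1/\ell$. For closed $\omega\in\cC^0_\bullet(E')$ put
\[
\Lambda\omega=\Bigl(\alpha(1),\ \int_{J_1}\sum_{a_j\le0}\beta_j,\ \int_{J_2}\beta,\ \dots,\ \int_{J_\ell}\beta\Bigr)\in(E')^{\ell+1}.
\]
This is a bounded operator. Suppose $\Lambda\omega=0$ and let $\eta=\int_1^r\beta$. Then $d\eta=\omega$ by \eqref{primitive}, and $\eta$ vanishes at $1/\ell,2/\ell,\dots,1$.

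On $J_1$ we have $\eta_j=\int_{1/\ell}^r\beta_j$ if $a_j>0$, and $\eta_j=\int_0^r\beta_j$ if $a_j\le0$. So \eqref{hardy} applies on $J_1$. On each other interval the weights vary by a factor at most $2^c$. Hence $\|\eta\|\le C'\|\omega\|/\ell$, with $C'$ depending only on $c$. By Lemma \ref{mindom}, $\eta$ lies in the minimal domain. Take $\ell=\lceil2C'\lambda\rceil$ and apply Lemma \ref{count}.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem \ref{main1}]
We prove Weyl's law by induction on $n$. For $n\le1$ there are no singular strata, and Step 1 is empty.

\medskip\noindent\textbf{Step 1)} For $E=\dom_\bullet(L_\Gamma)$ the induction hypothesis gives $\nu_E(\lambda)=O(\lambda^{c-1})$. Let $\nu_W$ be the counting function of $\cC_\bullet(E)$ on a box $W$ of size $\varepsilon$, with the norm defined by $g$. Proposition \ref{conecount}, \eqref{fourier}, dilation and \eqref{qi} give
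\[
\nu_W(\lambda)\le C(1+\varepsilon\lambda)^n,
\]
where $C$ depends only on the chart.

Fix $\delta>0$ and cover the singular strata in order of decreasing codimension. The part of the strata of codimension $c$ which is not yet covered is compact. It can therefore be covered by $O(\varepsilon^{c-n})$ boxes of size $\varepsilon$ in finitely many fixed charts. The numbers $C\varepsilon^n$ of these boxes add up to $O(\varepsilon^c)$. Choosing $\varepsilon$ small at each stage, we cover the singular set by finitely many boxes $W_i$ with
\[
\limsup_{\lambda\to\infty}\lambda^{-n}\sum_i\nu_{W_i}(\lambda)\le\delta .
\]

\noindent\textbf{Step 2)} Cover the remaining compact subset of $M$ by finitely many evenly covered smooth domains $O_i\Subset M$ of total volume at most $\vol(M)+\delta$. Choose cutoffs $\phi_i$ subordinate to the whole cover with $\sum\phi_i^2=1$. For $q(\omega)=\|d\omega\|^2+\|d^*\omega\|^2$, the identity $\sum\phi_i\,d\phi_i=0$ gives the usual IMS localization formula
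\[
\sum_i q(\phi_i\omega)=q(\omega)+\sum_i\bigl\||d\phi_i|\,\omega\bigr\|^2\le q(\omega)+b\|\omega\|^2 .
\]
By Lemma \ref{local}(2) and the Leibniz rule, $\phi_i\omega$ lies in the domains of $d$ and $d^*$ of the corresponding box. Over $O_i$ it lies in $H_0^1\otimes\ell^2\Gamma$, by interior elliptic regularity.

Put $\lambda'=(\lambda^2+b)^{1/2}$. Compose the isometry $\omega\mapsto(\phi_i\omega)_i$ with the spectral projections of the pieces for $[0,\lambda'^2]$. By the inequality above, the result is injective on the spectral subspace for $[0,\lambda^2]$. Hence
\[
\nu^k(\lambda)\le\sum_i\nu_{W_i}(\lambda')+\sum_i\nu^k_{O_i}(\lambda')<\infty,
\]
where $\nu^k_{O_i}$ is the ordinary Dirichlet counting function on $k$-forms. The classical Weyl law and $\delta\to0$ give the upper bound.

For the lower bound take disjoint evenly covered smooth domains $O_i\Subset M$ of total volume at least $\vol(M)-\delta$. Extension by zero preserves $q$ and the norm, so $\nu^k\ge\sum_i\nu^k_{O_i}$. This proves Weyl's law. The invariants are defined because $F_k\le\nu^k$.

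\medskip\noindent\textbf{Step 3)} For the trivial covering, Weyl's law shows that $Q=(i+D)^{-1}$ lies in the Schatten class of order $n+1$. Given $\phi,\chi$ as in \eqref{hyp}, choose cutoffs $\phi_0=\phi,\phi_1,\phi_2,\dots$, supported away from the support of $\chi$, with $\phi_{l+1}=1$ on the support of $\phi_l$. Then
\[
\phi_lQ\chi=[\phi_l,Q]\chi=Q\,[D,\phi_l]\,\phi_{l+1}Q\chi ,
\]
and $[D,\phi_l]$ is bounded. Iterating $n+1$ times shows that $\phi Q\chi$ is even of trace class.
\end{proof}

\section{A sheaf-theoretic construction of the pullback}

\subsection{The cone formula}\label{sec-cone}

Let $m=\lfloor c/2\rfloor$, and let $E$ be a Hilbert complex with bounded differential. Let $B\subset E^m$ be the closure of the image of $d_E:E^{m-1}\to E^m$. Write the polar decompositions of this operator as $UT=SU$. Here $T=(d_E^*d_E)^{1/2}$ acts on $E^{m-1}$, and $S=(d_Ed_E^*)^{1/2}$ acts injectively on $B$.

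We define a complex $E_{[c]}$ and a chain map $\kappa:E_{[c]}\to E$. In degrees below $m$, the complex equals $E$ and $\kappa$ is the identity. In degrees above $m$ it is zero. In degree $m$ it is given by the table.
\[
\begin{array}{l|c|c|c}
&E_{[c]}^m&\text{last differential}&\kappa\\\hline
c\text{ odd},\ \max&\ker d_E&d_E&\text{inclusion}\\
c\text{ odd},\ \min&B&d_E&\text{inclusion}\\
c\text{ even}&B&S^{1/2}U&S^{1/2}
\end{array}
\]
Directly from the definitions, $\kappa$ is injective on ordinary and on extended cohomology, and
\begin{equation}\label{kappa}
\kappa\bigl(\bH^j(E_{[c]})\bigr)=\Theta_c^j\bH^j(E).
\end{equation}

For an arbitrary Hilbert complex $E$, the inclusion $\cC_\bullet(E)\subset\Omega(V;E)$ and Lemma \ref{poincare} give a map $\bH^j(\cC_\bullet(E))\to\bH^j(E)$. It is compatible with restriction to smaller boxes.

\begin{prop}\label{cone}
The map $\bH^j(\cC_\bullet(E))\to\bH^j(E)$ is injective with image $\Theta_c^j\bH^j(E)$.
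\end{prop}

\begin{proof}
By dilation and \eqref{fourier} it suffices to treat $\cC_\bullet^0(E)$. The spectral subcomplex of $E$ for $(1,\infty)$ is contractible, so we may assume $d_E$ bounded. The map in question is then induced by $\omega\mapsto\alpha(1/2)$, which is a left inverse of the inclusion of the constant forms.

\medskip\noindent\textbf{Step 1)} We define a bounded chain map $\iota:E_{[c]}\to\cC^0_\bullet(E)$. It sends an element to the corresponding constant form, except in degrees $m-1$ and $m$ when $c$ is even. These constant forms have finite norm because $a_j\ge0$. In the two exceptional degrees, where $a_{m-1}=1$ and $a_m=-1$, put
\[
\iota x=r^Tx\quad(x\in E^{m-1}),\qquad
\iota z=S^{1/2}r^Sz+dr\wedge U^*S^{1/2}r^{S-1}z\quad(z\in B).
\]
Using $UT=SU$ one checks that $d\iota x=\iota(S^{1/2}Ux)$ and $d\iota z=0$. Also $r^T$ is the identity on $\ker d_E$. So $\iota$ is a chain map. Since $\int_0^12\mu r^{2\mu-1}dr=1$ for all $\mu>0$, the spectral theorem gives $\|\iota z\|=\|z\|$. By Lemma \ref{mindom}, $\iota$ takes values in $\cC^0_\bullet(E)$ in all cases.

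Following $\iota$ by $\omega\mapsto\alpha(1)$ gives $\kappa$. Following it by $\omega\mapsto\alpha(1/2)$ gives $\kappa$ composed with an automorphism of $E_{[c]}$, equal to $2^{-T}$ and $2^{-S}$ in the exceptional degrees. So $\iota$ is injective on ordinary cohomology. By Lemma \ref{reform}(2) and \eqref{kappa}, it remains to prove that it is surjective on ordinary cohomology.

\medskip\noindent\textbf{Step 2)} Let $\omega=\alpha+dr\wedge\beta$ be closed of degree $j$. If $j>m$, then $a_{j-1}\le0$ and $a_j\le-2$. So $\alpha'=d_E\beta$ is integrable and $\alpha(0)=0$. Then $\int_0^r\beta$ is a primitive in $\cC^0_\bullet(E)$, by \eqref{primitive}, \eqref{hardy} and Lemma \ref{mindom}.

If $j\le m$, then $a_{j-1}\ge1$. In the same way, $\int_1^r\beta$ is a primitive in $\cC^0_\bullet(E)$ provided that $\alpha(1)=0$. It therefore suffices to show that $\alpha(1)=\kappa z$ for a closed element $z$, since we can then subtract $\iota z$. As $d_E\alpha(1)=0$, this is clear for $j<m$, and for $j=m$ in the first row of the table. In the second row $\Pi\alpha$ is constant and vanishes at $0$, so $\alpha(1)\in B$.

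Finally let $c=2m$ and $j=m$. The harmonic part of $\alpha$ is constant and lies in $L^2(dr/r)$, so it vanishes and $\alpha$ takes values in $B$. Also $\liminf_{r\to0}|\alpha(r)|=0$. With $P_\delta=1_{[\delta,\infty)}(S)$, the equation $\alpha'=SU\beta$ gives
\[
\frac{d}{dr}\,\bigl|S^{-1/2}P_\delta\alpha\bigr|^2=2\operatorname{Re}\langle P_\delta U\beta,\alpha\rangle .
\]
Therefore
\[
\bigl|S^{-1/2}P_\delta\alpha(1)\bigr|^2\le\int_0^1\bigl(r|\beta|^2+r^{-1}|\alpha|^2\bigr)\,dr=\|\omega\|^2 .
\]
Letting $\delta\to0$ shows that $\alpha(1)\in S^{1/2}B$.
\end{proof}

\subsection{Admissible complexes}

By a \emph{filtered space} of dimension $n$ we mean a locally compact separable metrizable space $X$, partitioned into topological manifolds $X^{(c)}$ of dimension $n-c$, for $c\in\{0,2,3,\dots,n\}$. We require $X^{(0)}$ to be dense and each $X^{\ge c}=\bigcup_{e\ge c}X^{(e)}$ to be closed. Let $j_c$ be the inclusion of $X^{<c}=X\setminus X^{\ge c}$. Placid maps between filtered spaces are defined by \eqref{placid}.

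\begin{defn}
A bounded complex $\mathcal B$ of sheaves of $R$-modules on $X$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item On $X^{(0)}$ it is quasi-isomorphic to a locally constant sheaf in degree $0$ with torsion-free stalks.
\item For $c\ge2$, the sheaves $\sG^q(\mathcal B)=\cH^q(Rj_{c*}j_c^{-1}\mathcal B)|_{X^{(c)}}$ are locally constant with finitely presented stalks.
\item For $x\in X^{(c)}$, $c\geq 2$, the natural map $\cH^q(\mathcal B)_x\to\sG^q(\mathcal B)_x$ is injective with image $\Theta_c^q\sG^q(\mathcal B)_x$.
\end{enumerate}
\end{defn}

For open $O\subset\oM$, let $\cL_M(O)$ be the $R$-module of equivariant linear maps $\xi$ from $\mathbb H$ to the measurable forms on $p^{-1}(O\cap M)$, taken modulo null sets, such that $\phi\xi\in\ul{\dom_\bullet(M_\Gamma)}$ for every cutoff $\phi$ with compact support in $O$. This is a complex of fine sheaves, so
\begin{equation}\label{global}
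\mathbf{R}\Gamma(\oM;\cL_M)=\ul{\dom_\bullet(M_\Gamma)}.
\end{equation}
Let $\sV_M$ be the locally constant sheaf on $M$ with stalks $\ul{\ell^2(p^{-1}(x))}$.

\begin{prop}
The complex $\cL_M$ is admissible, and $\cL_M|_M\simeq\sV_M$.
\end{prop}

\begin{proof}
On $M$, apply Lemma \ref{poincare} in coordinate cubes with $E=\ell^2\Gamma$ in degree $0$.

Now let $x\in\oM^{(c)}$, let $W_\varepsilon$ be the boxes centred at $x$, and put $E=\dom_\bullet(L_\Gamma)$. By Lemma \ref{local}(1), the sections of $\cL_M$ over $W_\varepsilon\cap\oM^{<c}$ are the continuous equivariant linear maps $\mathbb H\to\Omega(V;E)$. By Lemma \ref{poincare}, the constant forms identify $\sG^q(\cL_M)$ near $x$ with the constant sheaf $\bH^q(E)$. By Lemma \ref{local}(2), the stalk of $\cL_M$ at $x$ is the colimit of the complexes $\ul{\cC_\bullet(E)}$ of the boxes $W_\varepsilon$. So condition (3) follows from Proposition \ref{cone}.
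\end{proof}

\subsection{Construction}

\begin{lem}\label{cosupport}
Let $\mathcal B$ be admissible on $X$. Let $c,e\in\{0,2,3,\dots\}$, not both zero, and put $m=\lfloor c/2\rfloor$. Let $i:Z\to X$ be the inclusion of a locally closed subset of $X^{(e)}$ with $\dim Z\le n-c$.
\begin{enumerate}
\item $\cH^q(i^!\mathcal B)=0$ for $q\le m$.
\item The stalks of $\cH^{m+1}(i^!\mathcal B)$ are torsion-free, unless $c=e$ is even. They vanish if $c=0$, and also if $c$ is odd and $\bullet=\max$.
\item If $c=e$, these stalks vanish outside the interior of $Z$ in $X^{(e)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal K=i_e^!\mathcal B$, where $i_e$ is the inclusion of $X^{(e)}$. Put $q_0=0$ if $e=0$, and $q_0=\lfloor e/2\rfloor+1$ otherwise. For $e\ge2$, admissibility gives $\cH^{q+1}\mathcal K=\sG^q/\Theta_e^q\sG^q$. So in all cases the sheaves $\cH^q\mathcal K$ are locally constant and vanish for $q<q_0$. The stalks of $\cH^{q_0}\mathcal K$ are torsion-free if $e$ is zero or odd. They are zero if $e$ is odd and $\bullet=\max$.

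Let $O\cong\R^{n-e}$ be open in $X^{(e)}$, with $Z\cap O$ closed in $O$. For an $R$-module $Q$, Verdier duality gives
\[
H^q_{Z\cap O}(O;Q)\cong\Hom_\C\bigl(H_c^{\,n-e-q}(Z\cap O;\C),Q\bigr),
\]
naturally in $Q$. This is a product of copies of $Q$, and it vanishes for $q<c-e$. Filter $\mathcal K$ by its truncations and put $q_1=q_0+\max(c-e,0)$. We find that $\cH^q(i^!\mathcal B)=0$ for $q<q_1$. In degree $q_1$ the stalks are filtered colimits of products of stalks of $\cH^{q_0}\mathcal K$. Explicitly,
\[
q_1=\begin{cases}c,&e=0,\\ c+1-\lceil e/2\rceil,&2\le e\le c,\\ \lfloor e/2\rfloor+1,&e>c.\end{cases}
\]
Thus $q_1\ge m+1$. Equality can hold only if $c=e$, or if $c\ge2$ is even and $e$ is zero or odd. This proves (1) and (2). If $c=e$, then $\cH^{m+1}(i^!\mathcal B)$ is the sheaf of sections with support in $Z$ of the locally constant sheaf $\cH^{m+1}\mathcal K$. This proves (3).
\end{proof}

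\begin{thm}\label{pullback}
Let $f:X\to Y$ be a placid map of filtered spaces. Let $\mathcal A$ on $Y$ and $\mathcal B$ on $X$ be admissible. Every morphism $f^{-1}\mathcal A\to\mathcal B$ over $X^{(0)}\cap f^{-1}(Y^{(0)})$ extends uniquely to a morphism in the derived category of $X$.
\end{thm}

\begin{proof}
\textbf{Step 1)} Put $Z_{c,e}=f^{-1}(Y^{(c)})\cap X^{(e)}$, so that $\dim Z_{c,e}\le\dim X-c$. Each point of $Z_{c,e}$ has a neighbourhood which meets $Z_{c',e'}$ only if $c'\le c$ and $e'\le e$. Hence, in the lexicographic order, the union of each initial segment of these sets is open. We extend over one set at a time.

Suppose that $\varphi$ is defined on the union $X'$ of the sets preceding $Z=Z_{c,e}$. Let $j$ and $i$ be the inclusions of $X'$ and $Z$ into $X'\cup Z$, and write $\mathcal F=f^{-1}\mathcal A$. Over $X'\cup Z$, the triangle $i_*i^!\mathcal B\to\mathcal B\to Rj_*j^{-1}\mathcal B$ gives an exact sequence
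\begin{multline*}
\Hom(i^{-1}\mathcal F,i^!\mathcal B)\to\Hom(\mathcal F,\mathcal B)\\
\to\Hom(j^{-1}\mathcal F,j^{-1}\mathcal B)\to\Hom(i^{-1}\mathcal F,i^!\mathcal B[1]).
\end{multline*}
Let $m=\lfloor c/2\rfloor$. The cohomology of $i^{-1}\mathcal F$ lies in degrees $\le m$. By Lemma \ref{cosupport}, that of $i^!\mathcal B$ lies in degrees $\ge m+1$. So the first group vanishes, which gives uniqueness. The last group equals $\Hom(\cH^m(i^{-1}\mathcal F),\cH^{m+1}(i^!\mathcal B))$. Hence $\varphi$ extends if and only if, for every $x\in Z$, the composite
\begin{equation}\label{obstruction}
\cH^m(\mathcal A)_{f(x)}\xrightarrow{\ \varphi\ }\cH^m(Rj_*j^{-1}\mathcal B)_x\longrightarrow\cH^{m+1}(i^!\mathcal B)_x
\end{equation}
is zero.

If $c=0$, or if $c$ is odd and $\bullet=\max$, the target vanishes. In all other cases the source is torsion, by \eqref{theta}. By Lemma \ref{cosupport}, only one case remains: $c=e=2m$, and $Z$ contains a neighbourhood of $x$ in $X^{(c)}$.

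\medskip\noindent\textbf{Step 2)} In this case put $G=\sG^m(\mathcal A)_{f(x)}$ and $G'=\sG^m(\mathcal B)_x$. The source of \eqref{obstruction} is $t_{1/2}G$, the middle term is $G'$, and the kernel of the second arrow is $t_{1/2}G'$.

Let $O$ run through the small open neighbourhoods of $x$. The set $Z'=O\cap\bigcup_{e'<c}Z_{c,e'}$ is closed in $O\setminus Z$. Apply Lemma \ref{cosupport} to its pieces and use the long exact sequences of local cohomology. It follows that $H^q_{Z'}(O\setminus Z;\mathcal B)$ vanishes for $q\le m$ and is torsion-free for $q=m+1$. Consequently
\[
G'=\varinjlim H^m(O\setminus Z;\mathcal B)\longrightarrow G'':=\varinjlim H^m\bigl(O\setminus(Z\cup Z');\mathcal B\bigr)
\]
is injective with torsion-free cokernel.

Now $f$ maps $O\setminus(Z\cup Z')$ into $Y^{<c}$. So $\varphi$ induces a homomorphism $u:G\to G''$ which extends the first arrow of \eqref{obstruction}. Since $G''/G'$ is torsion-free, $u(tG)\subset G'$. By Lemma \ref{torsion},
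\[
u(t_{1/2}G)=u\bigl(t_{1/2}(tG)\bigr)\subset t_{1/2}G' .
\]
Thus \eqref{obstruction} vanishes.
\end{proof}

\begin{cor}\label{unique}
Let $\mathcal A$ and $\mathcal B$ be admissible for two filtered structures on the same space. Every isomorphism between them over the intersection of the two regular parts extends to the whole space.
\end{cor}

\begin{proof}
The identity is placid in both directions, so the isomorphism and its inverse both extend. Each composite is the identity on a dense open subset of the relevant regular part. There it is a map of locally constant sheaves, so it is the identity on the whole regular part. Now apply uniqueness in Theorem \ref{pullback}.
\end{proof}

\section{Stability of the invariants}

Let $f:\oM\to\oN$ be a placid map which lifts. A lift gives an isomorphism $f^{-1}\sV_N\to\sV_M$ over $M\cap f^{-1}(N)$. By Theorem \ref{pullback} it extends to a morphism $\Phi_f:f^{-1}\cL_N\to\cL_M$. By \eqref{global} we obtain a morphism
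\[
f^*:\ul{\dom_\bullet(N_\Gamma)}\longrightarrow\ul{\dom_\bullet(M_\Gamma)}
\]
in the derived category of $R$. It plays the role that the Hilsum-Skandalis maps play in \cite{BPV}.

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{Step 1)} Let $h$ be a placid homotopy from $h_0=\mathrm{id}$ to $h_1=f'f$. Extend $h$ and its lift to $\oM\times\R$, constantly outside $[0,1]$. If a compact metric space maps to $\R$ with fibres of dimension at most $l$, it has dimension at most $l+1$ \cite[Theorem VI.7]{HW}. Hence $h:\oM\times\R\to\oM$ is placid.

Let $\pi:\oM\times\R\to\oM$ be the projection. For open $O\subset\oM$ and an interval $J$, the pullback $\mathbf{R}\Gamma(O;\cL_M)\to \mathbf{R}\Gamma(O\times J;\pi^{-1}\cL_M)$ is an isomorphism. So $\pi^{-1}\cL_M$ is admissible, and Theorem \ref{pullback} gives a morphism $h^{-1}\cL_M\to\pi^{-1}\cL_M$. By uniqueness, it restricts to $\Phi_{h_u}$ on $\oM\times\{u\}$. On global sections, restriction to any such slice is inverse to $\pi^*$. Therefore $h_1^*=h_0^*$, and this is an isomorphism by Corollary \ref{unique}.

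\medskip\noindent\textbf{Step 2)} Put $O=M\cap f^{-1}(N)\cap h_1^{-1}(M)$. Over $O$, both $\Phi_{h_1}$ and $\Phi_f\circ f^{-1}\Phi_{f'}$ are isomorphisms $h_1^{-1}\sV_M\to\sV_M$. So they differ by an automorphism of $\sV_M|_O$.

The set $M\setminus O$ has dimension at most $n-2$. It is therefore nowhere dense and separates no connected open subset of $M$ \cite[Theorem IV.4]{HW}. Hence the automorphism extends to $\sV_M$, and by Corollary \ref{unique} to an automorphism $a$ of $\cL_M$.

The morphisms $a\Phi_{h_1}$ and $\Phi_f\circ f^{-1}\Phi_{f'}$ agree on $O$, hence on $M\cap h_1^{-1}(M)$, and hence everywhere by uniqueness. Thus $f^*f'^*$ is an isomorphism. By symmetry so is $f'^*f^*$. It follows that $f^*$ is an isomorphism, and Lemma \ref{reform}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
In case (1), the map $f$, its homotopy inverse $f'$ and the homotopies send each stratum into a stratum of the same codimension. So they are placid and preserve the regular parts. The homotopies lift by the covering homotopy property. The map $f'$ lifts because $f'^*M_\Gamma\cong(ff')^*N_\Gamma\cong N_\Gamma$.

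In case (2), both $f$ and $f^{-1}$ are placid, since homeomorphisms preserve dimension. We use the constant homotopies.

For universal coverings, $f$ lifts once the two fundamental groups are identified by $f_*$.
\end{proof}

\section{Comparison with intersection chains}\label{sec-comb}

\subsection{Unramified coverings}

Let $K$ be any triangulation of $\oM$. The manifold $M$ is dense and its complement has dimension at most $n-2$. So $K$ is purely $n$-dimensional, and each $(n-1)$-simplex is a face of exactly two $n$-simplices. Thus the skeleta $X^{\ge c}=K^{n-c}$, $c\ge2$, define a second filtered structure on $\oM$.

Write $c(\sigma)=n-\dim\sigma$, and let $\hat\sigma$ be the barycentre of $\sigma$. Let $\bar q$ be $\bar m$ or $\bar n$. A simplex $[\hat\sigma_0,\dots,\hat\sigma_i]$ of the barycentric subdivision, with $\sigma_0<\dots<\sigma_i$, is \emph{allowable} if for each $c\ge2$ its intersection with $K^{n-c}$ is empty or has dimension at most $i-c+\bar q(c)$. Since $c-\bar q(c)$ is nondecreasing, this means that
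\begin{equation}\label{allow}
i-l\ \ge\ c(\sigma_l)-\bar q(c(\sigma_l))\qquad\text{whenever }c(\sigma_l)\ge2 .
\end{equation}
Let $I_*(K)$ be the complex of integral chains $\xi$ such that $\xi$ and $\partial\xi$ consist of allowable simplices. It computes the intersection homology $I^{\bar q}H_*(\oM)$ of \cite{GM1}; see \cite[\S3.3]{Fr3}.

By \eqref{allow}, deleting the first vertex of an allowable simplex leaves it allowable. Every other face retains the first vertex. Hence
\[
I_i(K)=\bigoplus_\sigma I_i(\sigma),\qquad \partial I_i(\sigma)\subset\bigoplus_{\tau\ge\sigma}I_{i-1}(\tau),
\]
where $I_i(\sigma)$ consists of the chains in $I_i(K)$ all of whose simplices begin with $\hat\sigma$.

The same holds on $K_\Gamma$, with $I_i(\tilde\sigma)\cong I_i(\sigma)$ for each lift $\tilde\sigma$. So $I_*(K_\Gamma)$ is a complex of finitely generated free $\Z\Gamma$-modules. Its Hilbert completion is the complex of $\ell^2$-chains $\xi$ with $\xi$ and $\partial\xi$ allowable. The adjoint complex is $I_{\bar q}C^*_{(2)}(K_\Gamma)$.

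\begin{proof}[Proof of Theorem \ref{main3}]
\textbf{Step 1)} Since the covering is unramified, $\sV_M$ extends to a locally constant sheaf $\sV$ on $\oM$. Let $\sV_\sigma$ be its restriction to the closed simplex $\sigma$, extended by zero. Define
\[
\cI^i=\bigoplus_\sigma\Hom_\Z\bigl(I_i(\sigma),\sV_\sigma\bigr).
\]
The differential is the transpose of $\partial$, combined with the restrictions $\sV_\tau\to\sV_\sigma$ for $\tau\ge\sigma$. Each summand is a constant sheaf on a closed simplex, so it has no higher cohomology. Therefore
\[
\mathbf{R}\Gamma(\oM;\cI)=\ul{I_{\bar q}C^*_{(2)}(K_\Gamma)} .
\]

\noindent\textbf{Step 2)} We show that $\cI$ is admissible for the filtration by skeleta. Let $x$ be an interior point of $\sigma$, and put $c=c(\sigma)$. Consider the subcomplexes $I_{\ge\sigma}=\bigoplus_{\tau\ge\sigma}I_*(\tau)$ and $I_{>\sigma}=\bigoplus_{\tau>\sigma}I_*(\tau)$. Then $\cI_x=\Hom_\Z(I_{\ge\sigma},\sV_x)$.

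If $c\le1$, then $I_{\ge\sigma}$ is the chain complex of a point or an interval. So the augmentation $\sV\to\cI$ is a quasi-isomorphism off $K^{n-2}$.

Let $c\ge2$. For $\tau>\sigma$, small conical neighbourhoods of $x$ meet $\tau\setminus\sigma$ in contractible sets. Hence, along the interior of $\sigma$, the map $\cI\to Rj_{c*}j_c^{-1}\cI$ is the restriction
\[
\Hom_\Z(I_{\ge\sigma},\sV)\longrightarrow\Hom_\Z(I_{>\sigma},\sV).
\]
Since $\sV_x$ is a complex vector space, $\sG^j(\cI)_x=\Hom_\Z(H_j(I_{>\sigma}),\sV_x)$. This is a finite sum of copies of $\sV_x$, so $t$ and $t_{1/2}$ vanish on it.

By \eqref{allow}, the complexes $I_{\ge\sigma}$ and $I_{>\sigma}$ agree in degrees below $c-\bar q(c)$. So they have the same homology in degrees $j\le c-2-\bar q(c)$. Now let $\xi\in I_{\ge\sigma}$ be a cycle of degree $j\ge c-1-\bar q(c)\ge1$. Write $\xi=\hat\sigma*\xi_1+\xi_2$, where $\xi_1$ and $\xi_2$ do not involve $\hat\sigma$. Then $\xi_1=-\partial\xi_2$, so $\xi=\partial(\hat\sigma*\xi_2)$. The chain $\hat\sigma*\xi_2$ is allowable by \eqref{allow}. Hence $H_j(I_{\ge\sigma})=0$.

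Thus $\cH^j(\cI)_x$ equals $\sG^j(\cI)_x$ for $j\le c-2-\bar q(c)$ and vanishes otherwise. This bound is $\lfloor(c-1)/2\rfloor$ for $\bar q=\bar m$, and $\lfloor c/2\rfloor-1$ for $\bar q=\bar n$. By \eqref{theta}, $\cI$ is admissible for $\bullet=\max$ in the first case and for $\bullet=\min$ in the second.

\medskip\noindent\textbf{Step 3)} Corollary \ref{unique} gives $\cL_M\simeq\cI$. Take global sections and apply Lemma \ref{reform}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
L\"uck's approximation theorem \cite{Lu1} states that the $L^2$-Betti numbers of a finite complex $I$ of finitely generated free $\Z\Gamma$-modules are the limits of the numbers $\dim H_k(\C[\Gamma/\Gamma_i]\otimes_{\Z\Gamma}I)/[\Gamma:\Gamma_i]$. The decomposition by first vertices shows that $\Z[\Gamma/\Gamma_i]\otimes_{\Z\Gamma}I_*(K_\Gamma)=I_*(K_\Gamma/\Gamma_i)$. Now apply Theorem \ref{main3}.
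\end{proof}

\subsection{Ramified coverings and two examples}

\begin{prop}\label{ramified}
Let $M_\Gamma\to M$ be any Galois covering, and let $K$ be a triangulation whose $(n-2)$-skeleton contains the singular set. Then $\dom_\bullet(M_\Gamma)$ is homotopy equivalent to a complex $\bigoplus_{\sigma\in K}J(\sigma)$ of finitely generated Hilbert modules, constructed from $K$ and the covering alone.
\end{prop}

\begin{proof}
For $c(\sigma)\le1$, let $J(\sigma)$ be the $\ell^2$-space on the lifts of the open simplex $\sigma$, placed in degree $c(\sigma)$. The differential between these modules is the coboundary of the lifted dual graph.

Continue by induction on $c=c(\sigma)\ge2$. The complex $E=\bigoplus_{\tau>\sigma}J(\tau)$ is already defined. Put $J(\sigma)^j=E_{[c]}^j\oplus E^{j-1}$, with $E_{[c]}$ and $\kappa$ as in \S\ref{sec-cone}. Define the differential on $J(\sigma)\oplus E$ by
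\[
d(x,y,z)=(dx,\ \kappa x-z-dy,\ dz).
\]
The map $x\mapsto(x,0,\kappa x)$ is a homotopy equivalence $E_{[c]}\to J(\sigma)\oplus E$. Its composite with the projection to $E$ is $\kappa$.

Now form the sum of the constant sheaves $\ul{J(\sigma)}$ on the closed simplices $\sigma$. Off $K^{n-2}$ this complex resolves $\sV_M$. As in Step 2 above, the natural map to $Rj_{c*}j_c^{-1}$ along the interior of $\sigma$ is given by the projection $J(\sigma)\oplus E\to E$. So the complex is admissible, by \eqref{kappa}. Corollary \ref{unique} and Lemma \ref{reform}(1) finish the proof.
\end{proof}

The square roots in this model have a visible effect on the invariants.

\begin{example}\label{sphere}
Let $\oM$ be the round $2$-sphere, with the two poles as singular strata. Let $M_\Gamma=(0,\pi)\times\R$ be the universal covering of $M$, so that $\Gamma=\Z$. The minimal and maximal complexes agree, by Lemmas \ref{local} and \ref{mindom}.

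The Fourier transform in the longitude decomposes the Laplacian on functions into associated Legendre operators, indexed by $\xi\in\R$. Their eigenvalues are $(|\xi|+l)(|\xi|+l+1)$ for integers $l\ge0$. The $\Gamma$-dimension corresponds to Lebesgue measure in $\xi$. Hence
\[
F_0(\lambda)=\sqrt{1+4\lambda^2}-1\quad\text{for }\lambda^2<2,\qquad\text{and so}\qquad\alpha_1=2 .
\]
The Novikov-Shubin invariants of a finite complex of finitely generated free $\C[\Z]$-modules lie in $\{1,\frac12,\frac13,\dots\}\cup\{\infty^+\}$ \cite[Lemma 2.58]{Lu3}. So $\dom_\bullet(M_\Gamma)$ is not homotopy equivalent to the completion of any such complex.
\end{example}

\begin{example}\label{susp}
Let $Y$ be the $2$-sphere with two disjoint pairs of points identified. The suspensions of $Y$ and of the $2$-torus are simply connected pseudo-manifolds, and both are homotopy equivalent to $S^2\vee S^2\vee S^3$. By Theorem \ref{main3}, $b^1_{(2),\max}$ is the rank of $I^{\bar m}H_1$. For the suspended torus this rank is $2$. For the suspension of $Y$ it is $0$, because the normalization is $S^3$ and normalization preserves intersection homology \cite[\S4.2]{GM1}. Thus the invariants are not preserved by arbitrary homotopy equivalences.
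\end{example}

\end{document}
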